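# STABLE LIMITS OF MARTINGALE TRANSFORMS VIA A LINEAR RECURSION, WITH APPLICATION TO GARCH ESTIMATION

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Mikosch and Straumann [*Ann. Statist.* **34** (2006) 493–522] on infinite variance stable limits for martingale transforms of regularly varying i.i.d. noise. We show that the characteristic functions $f_k$ of the partial sums, scaled for sample size $n$, satisfy $f_{k+1}=(1-\lambda/n)f_k+o(1/n)$ uniformly in $k$. Hence $f_n\to e^{-\lambda}$, just as for independent summands. The argument needs neither the point processes and mixing conditions of the original proof nor the principle of conditioning and the ergodic theorem, on which the later approach rests. The stable limit of the Gaussian quasi maximum likelihood estimator in a heavy-tailed GARCH model follows.

**1. Introduction.** The limit theorem considered here arises when a GARCH$(p,q)$ process

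$$
X_t=\sigma_tZ_t,\qquad \sigma_t^2=\alpha_0+\sum_{i=1}^p\alpha_iX_{t-i}^2+\sum_{j=1}^q\beta_j\sigma_{t-j}^2,\qquad t\in\mathbb Z,\tag{1.1}
$$

is fitted by Gaussian quasi maximum likelihood. The innovations $Z_t$ are i.i.d. with mean zero and variance one. Up to a factor $1/2$, the score at the true parameter is a *martingale transform*

$$
\mathbf S_n=\sum_{t=1}^n\mathbf G_tY_t,\tag{1.2}
$$

where $Y_t=Z_t^2-1$ and the vector $\mathbf G_t$ is a function of $Y_{t-1},Y_{t-2},\dots$. When $EZ_0^4<\infty$, the martingale central limit theorem applies. When $Z_0^2$ is regularly varying with index $\alpha\in(1,2)$, the estimator has a stable limit, as Hall and Yao [14] discovered.

Mikosch and Straumann [17] derived this fact from a general stable limit theorem for (1.2), their Theorem 3.2. Their proof rests on the point process theory of Davis and Hsing [9] and Davis and Mikosch [10]. It requires a mixing condition, an anti-clustering estimate, a truncation argument for the small summands and the positivity of an extremal index.

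Surgailis [21] and, under weaker assumptions, Jakubowski [16] later obtained stable limits for such sums without mixing; see [2] for related work on estimation. The shortest route known to us is that of [16], through the *principle of conditioning* [11, 15]. For (1.2) it has three parts.

1. The ergodic theorem is applied to the conditional characteristic exponents of the summands.
2. The conditional characteristic functions are shown to be uniformly close to one, so that their random product converges.
3. The principle of conditioning transfers this limit to $\mathbf S_n$. Its proof divides by the random product to form a martingale, which must be stopped before the denominator gets small.

Our aim is to show that all three parts can be dispensed with. We work only with the deterministic characteristic functions of $\mathbf S_0,\dots,\mathbf S_n$. Conditioning on the past once expresses each of them through its predecessor, up to a covariance. This covariance is small because the last weight is nearly a function of finitely many noise variables, while finitely many summands have no effect on the normalized sum. The only analytic input is the classical behavior of the characteristic function of the noise near zero, which the route above needs as well.

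The ingredients have precedents. Rosén [20] characterized Gaussian limits by a differential equation for characteristic functions; see also [5], Section 19. Bartkiewicz et al. [3] studied increments of characteristic functions of stationary heavy-tailed sums under mixing and anti-clustering conditions. That a normalized sum is asymptotically independent of any fixed random variable is an idea of Rényi [18]; see [1]. Our contribution is the proof in Section 3, which combines these ideas. We do not claim the removal of the mixing condition as new.

Section 2 contains the facts about a single regularly varying variable that we need. The main theorem is stated and proved in Section 3. Section 4, on which the main theorem does not depend, treats the GARCH estimator.

**2. Preliminaries.** We write $(\cdot,\cdot)$ and $|\cdot|$ for the Euclidean inner product and norm. The letter $c$ stands for positive constants which may change from line to line.

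*Regular variation.* Let $Y$ be a real random variable and $T(x)=P(|Y|>x)$. Then $Y$ is *regularly varying with index* $\alpha\in(0,2)$ if, as $x\to\infty$,

$$
T(ux)/T(x)\to u^{-\alpha}\quad(u>0),\qquad P(\pm Y>x)/T(x)\to p_\pm .
$$

Equivalently, the measures $\nu_x=P(Y/x\in\cdot)/T(x)$ converge weakly on each set $\{|y|>\delta\}$, $\delta>0$, to

$$
\nu(dy)=\alpha\,(p_+I_{\{y>0\}}+p_-I_{\{y<0\}})\,|y|^{-\alpha-1}dy .
$$

We fix positive numbers $a_n\to\infty$ with $nT(a_n)\to1$.

Two textbook facts will be used. *Potter's bound* ([6], Theorem 1.5.6) says that for each $\epsilon>0$ there is $c$ with

$$
T(y)\le c\,(x/y)^{\alpha+\epsilon}\,T(x),\qquad 0<y\le x.\tag{2.1}
$$

It is usually stated for $y\ge x_0$, and extends to all $y>0$ because $0<T(x_0)\le T\le1$ on $(0,x_0]$. *Karamata's theorem* ([12], Section VIII.9) gives, for $0\le r<\alpha<s$ and $x\to\infty$,

$$
\int_{|y|\le\delta}|y|^s\,d\nu_x\to\frac{\alpha\,\delta^{s-\alpha}}{s-\alpha},\qquad
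\int_{|y|>1/\delta}|y|^r\,d\nu_x\to\frac{\alpha\,\delta^{\alpha-r}}{\alpha-r}.\tag{2.2}
$$

A random vector $\mathbf X$ is regularly varying with index $\alpha$ if $nP(a_n^{-1}\mathbf X\in\cdot)$ converges vaguely, away from the origin, to a nonnull measure $\mu$ with $\mu(uA)=u^{-\alpha}\mu(A)$, $u>0$; see [19], Theorem 6.1. It suffices to test the convergence on bounded Lipschitz functions vanishing near the origin. For a given norm $\|\cdot\|$, the *spectral vector* of $\mathbf X$ has the law of $\mathbf z/\|\mathbf z\|$ under the normalized restriction of $\mu$ to $\{\|\mathbf z\|>1\}$.

*The characteristic function of the noise.* Assume that

$$
EY=0\ \text{ if }\alpha>1,\qquad Y\text{ is symmetric if }\alpha=1.\tag{2.3}
$$

Put $c_\alpha=\Gamma(1-\alpha)\cos(\pi\alpha/2)>0$ for $\alpha\ne1$ and $c_1=\pi/2$, and define

$$
\psi(u)=c_\alpha|u|^\alpha\bigl(1-i(p_+-p_-)\operatorname{sign}(u)\tan(\pi\alpha/2)\bigr),
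$$

where the imaginary part is omitted for $\alpha=1$. Finally, let

$$
\varphi(u)=Ee^{iuY},\qquad \psi_n(u)=n\bigl(1-\varphi(u/a_n)\bigr),\qquad T_n(u)=nP(|uY|>a_n).
$$

The next lemma is classical; compare [12], Section XVII.5. We include its proof for completeness.

LEMMA 2.1. *Let $Y$ be regularly varying with index $\alpha\in(0,2)$ and satisfy* (2.3). *Then $\psi_n(u)\to\psi(u)$ for all real $u$, and for every $\epsilon>0$ there is $c$ such that*

$$
T_n(u)+|\psi_n(u)|\le c\,(1+|u|^{\alpha+\epsilon}),\qquad n\ge1,\ u\in\mathbb R.\tag{2.4}
$$

PROOF. Let $k(y)$ be $1-e^{iy}$, $1-\cos y$ or $1-e^{iy}+iy$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. Then $|k(y)|\le2\min(|y|^r,|y|^s)$ with $(r,s)=(0,1)$, $(0,2)$ or $(1,2)$, respectively. By (2.3), weak convergence on $\{\delta<|y|\le1/\delta\}$, and (2.2) with $\delta\downarrow0$,

$$
\frac{1-\varphi(1/x)}{T(x)}=\int k\,d\nu_x\to\int k\,d\nu=\psi(1),\qquad x\to\infty .
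$$

Taking $x=a_n/u$ gives $\psi_n(u)\to\psi(u)$ for $u>0$, and conjugation covers $u<0$.

The same relation shows that $|1-\varphi(u)|\le cP(|uY|>1)$ near $u=0$. Away from zero this holds because the probability is bounded below. Thus $|\psi_n|\le cT_n$. Finally, $T_n(u)\le nT(a_n)\le c$ for $|u|\le1$, and $T_n(u)\le c|u|^{\alpha+\epsilon}$ for $|u|>1$ by (2.1). □

**3. Stable limits for martingale transforms.** Let $(Y_t)_{t\in\mathbb Z}$ be i.i.d. copies of $Y$ and put $\mathcal F_t=\sigma(Y_{t-1},Y_{t-2},\dots)$. As in [17], we consider a strictly stationary sequence of the form

$$
\mathbf Y_t=\mathbf G_tY_t,\qquad t\in\mathbb Z,
$$

where $\mathbf G_t$ is an $\mathcal F_t$-measurable vector in $\mathbb R^d$. Its partial sums are $\mathbf S_0=\mathbf 0$ and $\mathbf S_n=\mathbf Y_1+\dots+\mathbf Y_n$.

3.1. *Basic assumptions.* We exclude the trivial case $\mathbf G_0=\mathbf 0$ a.s. and work under two conditions.

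A.1. $Y$ is regularly varying with index $\alpha\in(0,2)$ and satisfies (2.3).

A.2. $E|\mathbf G_0|^{\alpha+\epsilon}<\infty$ for some $\epsilon>0$.

The theorem of [17] also involves the quantity

$$
\gamma=\lim_{k\to\infty}E\Bigl(\|\boldsymbol\Theta_0^{(k)}\|^\alpha-\max_{1\le j\le k}\|\boldsymbol\Theta_j^{(k)}\|^\alpha\Bigr)_+\Big/E\|\boldsymbol\Theta_0^{(k)}\|^\alpha,\tag{3.1}
$$

where $(\boldsymbol\Theta^{(k)}_{-k},\dots,\boldsymbol\Theta^{(k)}_k)$ is the spectral vector of $(\mathbf Y_{-k},\dots,\mathbf Y_k)$ for the max-norm $\|\cdot\|$.

3.2. *Main result.*

THEOREM 3.1. *Assume* A.1 *and* A.2, *and let $P(|Y|>a_n)\sim n^{-1}$.*

(i) *We have $a_n^{-1}\mathbf S_n\xrightarrow{d}\mathbf X_\alpha$, where $\mathbf X_\alpha$ is strictly $\alpha$-stable and*

$$
Ee^{i(\mathbf x,\mathbf X_\alpha)}=e^{-\lambda(\mathbf x)},\qquad\lambda(\mathbf x)=E\psi\bigl((\mathbf x,\mathbf G_0)\bigr).
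$$

(ii) *The finite-dimensional distributions of $(\mathbf Y_t)$ are regularly varying with index $\alpha$. The limit* (3.1) *exists, and $\gamma=1$.*

REMARK 3.2. This contains all assertions of Theorem 3.2 in [17]. The mixing condition A.3 imposed there is not needed, and the hypothesis $\gamma>0$ always holds. The limit law is explicit: its spectral measure is

$$
B\mapsto c_\alpha E\bigl[|\mathbf G_0|^\alpha\bigl(p_+I_B(\mathbf G_0/|\mathbf G_0|)+p_-I_B(-\mathbf G_0/|\mathbf G_0|)\bigr)\bigr].
$$

PROOF OF THEOREM 3.1. (i) *The stable limit.* Fix $\mathbf x\in\mathbb R^d$ and write $U_t=(\mathbf x,\mathbf Y_t)$, $\xi=(\mathbf x,\mathbf G_0)$ and $\lambda=E\psi(\xi)$. By Lemma 2.1, A.2 and dominated convergence,

$$
\psi_n(\xi)\to\psi(\xi)\quad\text{in }L^1.\tag{3.2}
$$

Suppressing the dependence on $n$, put

$$
W_k=\exp\Bigl\{\frac{i}{a_n}\sum_{j=1}^kU_{-j}\Bigr\},\qquad f_k=EW_k,\qquad k\ge0.
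$$

By stationarity, $f_k=Ee^{i(\mathbf x,\mathbf S_k)/a_n}$ and $f_{k+1}=E[W_ke^{i\xi Y_0/a_n}]$. Since $Y_0$ is independent of $(W_k,\xi)$,

$$
f_{k+1}=E\bigl[W_k\,\varphi(\xi/a_n)\bigr]=\Bigl(1-\frac\lambda n\Bigr)f_k-\frac1nE\bigl[W_k(\psi_n(\xi)-\lambda)\bigr].\tag{3.3}
$$

We claim that

$$
\delta_n:=\sup_{k\ge0}\bigl|E[W_k(\psi_n(\xi)-\lambda)]\bigr|\to0.\tag{3.4}
$$

Let $D_m=E[\psi(\xi)\mid Y_{-1},\dots,Y_{-m}]$. Then $ED_m=\lambda$, and $D_m\to\psi(\xi)$ in $L^1$ because $\xi$ is $\mathcal F_0$-measurable. Let $W_k'$ be $W_k$ with the terms $j\le m$ deleted from the exponent. It is a function of $Y_{-m-1},Y_{-m-2},\dots$, so $E[W_k'(D_m-\lambda)]=0$. Consequently,

$$
E[W_k(\psi_n(\xi)-\lambda)]=E[W_k(\psi_n(\xi)-D_m)]+E[(W_k-W_k')(D_m-\lambda)],
$$

and therefore

$$
\delta_n\le E|\psi_n(\xi)-D_m|+E\Bigl[\min\Bigl(2,\frac1{a_n}\sum_{j=1}^m|U_{-j}|\Bigr)|D_m-\lambda|\Bigr].
$$

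By (3.2) and dominated convergence, the right-hand side tends to $E|\psi(\xi)-D_m|$ as $n\to\infty$. Letting $m\to\infty$ proves (3.4).

Now iterate (3.3), starting from $f_0=1$. Since $|1-\lambda/n|^k\le e^{|\lambda|}$ for $k\le n$, we get

$$
\bigl|f_n-(1-\lambda/n)^n\bigr|\le e^{|\lambda|}\delta_n\to0 .
$$

Thus $Ee^{i(\mathbf x,\mathbf S_n)/a_n}\to e^{-\lambda(\mathbf x)}$. The bound $|\lambda(\mathbf x)|\le c|\mathbf x|^\alpha$ gives continuity at the origin, so Lévy's continuity theorem applies. The limit is strictly $\alpha$-stable because $\lambda(u\mathbf x)=u^\alpha\lambda(\mathbf x)$ for $u>0$.

(ii) *Regular variation and the value of $\gamma$.* The argument is that of Breiman's lemma [8]. Let $g$ be bounded and continuous on $\mathbb R^d$ and vanish on $\{|\mathbf z|\le\eta\}$ for some $\eta>0$. For fixed $\mathbf v$, the quantity $nEg(\mathbf vY/a_n)$ converges to $\int g(\mathbf vy)\,\nu(dy)$ and is bounded by $cT_n(|\mathbf v|/\eta)$. Conditioning on $\mathbf G_0$ and using (2.4) and A.2 for domination, we obtain

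$$
nEg(\mathbf Y_0/a_n)\to\int g\,d\mu_1,\qquad\mu_1(A)=E\,\nu\{y:y\mathbf G_0\in A\}.\tag{3.5}
$$

The measure $\mu_1$ is homogeneous of order $-\alpha$, and $\mu_1\{|\mathbf z|>1\}=E|\mathbf G_0|^\alpha\in(0,\infty)$. The same domination gives, for $j\ge1$ and $\delta>0$,

$$
nP(|\mathbf Y_{-j}|>\delta a_n,\,|\mathbf Y_0|>\delta a_n)=E\bigl[I_{\{|\mathbf Y_{-j}|>\delta a_n\}}T_n(|\mathbf G_0|/\delta)\bigr]\to0.\tag{3.6}
$$

Next let $g$ be a bounded Lipschitz function of $\mathbf z=(\mathbf z_1,\dots,\mathbf z_h)\in(\mathbb R^d)^h$ which vanishes when $\max_j|\mathbf z_j|\le\eta$. Let $g_j(\mathbf z_j)$ be its value when all blocks except the $j$th are set to zero. If $\delta<\eta$ and at most one block has norm above $\delta$, then

$$
\Bigl|g(\mathbf z)-\sum_{j=1}^hg_j(\mathbf z_j)\Bigr|\le c\,\delta\sum_{j=1}^hI_{\{|\mathbf z_j|>\eta\}} .
$$

Apply this with $\mathbf z_j=\mathbf Y_j/a_n$. By (3.6) and stationarity, the exceptional event has probability $o(1/n)$, while $nP(|\mathbf Y_j|>\eta a_n)$ is bounded. Letting $n\to\infty$ and then $\delta\downarrow0$, we conclude from (3.5) that

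$$
nEg\bigl(a_n^{-1}(\mathbf Y_1,\dots,\mathbf Y_h)\bigr)\to\sum_{j=1}^h\int g_j\,d\mu_1 .
$$

This is regular variation with index $\alpha$, and the limit measure consists of one copy of $\mu_1$ on each block axis. The spectral vector therefore has exactly one nonzero block, in a uniformly distributed position. Hence the ratio in (3.1) equals $1$ for every $k$. □

REMARK 3.3. The method does not depend on the weights being generated by the noise. Suppose instead that $((\mathbf G_t,Y_t))$ is stationary and ergodic, with shift $\tau$, and that $Y_0$ is independent of $\sigma(\mathbf G_0,(\mathbf G_t,Y_t)_{t<0})$. Only the proof of (3.4) changes. A bounded function orthogonal to all differences $H-H\circ\tau$, with $H$ bounded, is invariant and hence constant. By the Hahn–Banach theorem, such differences approximate $\psi(\xi)-\lambda$ in $L^1$. They can replace $D_m-\lambda$, since, uniformly in $k$,

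$$
|E[W_k(H-H\circ\tau)]|=|E[(W_k\circ\tau-W_k)\,H\circ\tau]|\le2\|H\|_\infty E|e^{iU_0/a_n}-1|\to0 .
$$

**4. Gaussian quasi maximum likelihood estimation for heavy-tailed GARCH processes.** In this section we deduce Theorem 4.4 of [17]. There is no mixing condition to verify, so the density assumption made there can be dropped. Apart from Theorem 3.1, the arguments are the standard ones of Berkes, Horváth and Kokoszka [4] and Francq and Zakoïan [13].

4.1. *The estimator.* The parameter $\boldsymbol\theta=(\alpha_0,\dots,\alpha_p,\beta_1,\dots,\beta_q)^T$ ranges over

$$
K=\{\boldsymbol\theta:\ m\le\alpha_i,\beta_j\le M,\ \beta_1+\dots+\beta_q\le\bar\beta\},
$$

where $0<m<M$ and $qm<\bar\beta<1$. Put $A(z)=\sum_{i=1}^p\alpha_iz^i$ and $B(z)=1-\sum_{j=1}^q\beta_jz^j$. Define coefficients $b_j=b_j(\boldsymbol\theta)$ by $b_0=\alpha_0/B(1)$ and $A(z)/B(z)=\sum_{j\ge1}b_jz^j$, and let

$$
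h_t=b_0+\sum_{j=1}^\infty b_jX_{t-j}^2,\qquad \ell_t=-\frac12\Bigl(\frac{X_t^2}{h_t}+\log h_t\Bigr),\qquad L_n=\sum_{t=1}^n\ell_t .
$$

The observable versions $\hat h_t,\hat\ell_t,\hat L_n$ arise by keeping only the terms $j<t$ in $h_t$. The estimator $\hat{\boldsymbol\theta}_n$ maximizes $\hat L_n$ over $K$. Primes denote derivatives in $\boldsymbol\theta$.

Let $(X_t)$ be the stationary solution of (1.1) with true parameter $\boldsymbol\theta_0$. We assume the following.

C.1. $Z_0^2$ is regularly varying with index $\alpha\in(1,2)$.

C.2. $P(|Z_0|\le u)=o(u^\kappa)$ as $u\downarrow0$, for some $\kappa>0$.

C.3. $\boldsymbol\theta_0$ is an interior point of $K$.

C.4. At $\boldsymbol\theta_0$, the polynomials $A$ and $B$ are coprime.

We use these published facts. By [7], $\sigma_t^2$ is a fixed measurable function of $Z_{t-1}^2,Z_{t-2}^2,\dots$. By [4], Section 2, $h_t(\boldsymbol\theta_0)=\sigma_t^2$ and $E|X_0|^{2s}<\infty$ for some $s\in(0,1]$. By [4], Section 4, $\hat{\boldsymbol\theta}_n\to\boldsymbol\theta_0$ a.s. whenever C.2–C.4 hold, $Z_0^2$ is nonconstant and $E|Z_0|^{2+\delta}<\infty$ for some $\delta>0$. The last two conditions follow from C.1.

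4.2. *The limit distribution.* Set $\mathbf G_t=h_t'(\boldsymbol\theta_0)/\sigma_t^2$ and $\mathbf J=E\,\mathbf G_0\mathbf G_0^T$.

THEOREM 4.1. *Assume* C.1–C.4 *and let $P(Z_0^2>a_n)\sim n^{-1}$. Then $\hat{\boldsymbol\theta}_n$ is strongly consistent and*

$$
na_n^{-1}(\hat{\boldsymbol\theta}_n-\boldsymbol\theta_0)\xrightarrow{d}\mathbf J^{-1}\mathbf X_\alpha,
$$

*where $\mathbf X_\alpha$ is the vector of Theorem* 3.1 *with $p_+=1$. The limit is $\alpha$-stable and is not concentrated on any hyperplane.*

The following properties of the likelihood are verified in Section 4.3.

LEMMA 4.2. *Under* C.1–C.4:

(a) *$\mathbf G_0$ has moments of all orders, and $\mathbf J$ is invertible.*

(b) *$E\sup_N|\ell_0''|<\infty$ for some ball $N$ centered at $\boldsymbol\theta_0$, and $E\ell_0''(\boldsymbol\theta_0)=-\mathbf J/2$.*

(c) *$\sup_n\sup_K|\hat L_n'-L_n'|<\infty$ a.s.*

PROOF OF THEOREM 4.1. The variables $Y_t=Z_t^2-1$ satisfy A.1 with $p_+=1$ and $P(|Y_0|>a_n)\sim n^{-1}$. The vector $\mathbf G_t$ is a fixed function of $Y_{t-1},Y_{t-2},\dots$, and it satisfies A.2 by (a). Since $2L_n'(\boldsymbol\theta_0)=\mathbf S_n$, Theorem 3.1 gives $2a_n^{-1}L_n'(\boldsymbol\theta_0)\xrightarrow{d}\mathbf X_\alpha$.

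Apply the ergodic theorem to $\ell_t''(\boldsymbol\theta_0)$ and to the oscillation of $\ell_t''$ over small balls around $\boldsymbol\theta_0$. By (b) and consistency, $L_n''/n\to-\mathbf J/2$ a.s., uniformly on the segment from $\boldsymbol\theta_0$ to $\hat{\boldsymbol\theta}_n$. Eventually $\hat L_n'(\hat{\boldsymbol\theta}_n)=\mathbf 0$, so (c) and Taylor's formula yield

$$
n(\mathbf J+o(1))(\hat{\boldsymbol\theta}_n-\boldsymbol\theta_0)=2L_n'(\boldsymbol\theta_0)+O(1)\qquad\text{a.s.}
$$

Division by $a_n$ proves the convergence. Finally, $\operatorname{Re}\lambda(\mathbf x)=c_\alpha E|(\mathbf x,\mathbf G_0)|^\alpha>0$ for $\mathbf x\ne\mathbf 0$, because $\mathbf J$ is invertible. Hence no nontrivial linear combination of the components of the limit is constant. □

4.3. *Verification of Lemma* 4.2. For $j\ge1$, $b_j$ is a polynomial in $\boldsymbol\theta$ of degree at most $j$ with nonnegative coefficients. Choose $\rho<1$ with $\bar\beta\rho^{-q}<1$. Evaluating $A/B$ at $1/\rho$, and using that all coordinates are at least $m$, we find on $K$

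$$
b_j\le c\rho^j,\qquad |b_j'|+|b_j''|\le cj^2b_j,\qquad h_t\ge\hat h_t\ge m .
$$

Thus $w_j=\sup_K b_jX_{-j}^2/h_0\le\min(1,c\rho^jX_{-j}^2)$. It follows that $Ew_j^r\le Ew_j^s\le c\rho^{js}$ for all $r\ge1$.

(a) By Minkowski's inequality,

$$
R:=\sup_K\frac{|h_0'|+|h_0''|}{h_0}\le c+c\sum_{j\ge1}j^2w_j
$$

has moments of all orders, and so has $\mathbf G_0$.

Suppose that $(\mathbf v,\mathbf G_0)=0$ a.s., and let a dot denote the derivative at $\boldsymbol\theta_0$ in direction $\mathbf v$. Then $\dot b_0+\sum_{j\ge1}\dot b_jX_{-j}^2=0$ a.s. If $j\ge1$ were the first index with $\dot b_j\ne0$, then $Z_{-j}^2$ would be a function of earlier innovations and hence constant, contrary to C.1. So all $\dot b_j$ vanish, including $\dot b_0$, and $\dot AB=A\dot B$.

By C.4, $B$ divides $\dot B$. As $\deg\dot B\le q=\deg B$, $\dot B(0)=0$ and $B(0)=1$, this forces $\dot B=0$. Then $\dot A=0$ and $\dot\alpha_0=0$, so $\mathbf v=\mathbf 0$. Hence $\mathbf J$ is invertible.

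(b) Choose $\eta>0$ with $(1+\eta)\rho^{s/2}<1$. On a small ball $N\subset K$ around $\boldsymbol\theta_0$ we have $b_j(\boldsymbol\theta_0)\le(1+\eta)^jb_j(\boldsymbol\theta)$ for all $j\ge1$. Therefore

$$
Q:=\sup_N\frac{\sigma_0^2}{h_0}\le c+\sum_{j\ge1}(1+\eta)^jw_j
$$

is square integrable. The formula

$$
2\ell_0''=\Bigl(\frac{X_0^2}{h_0}-1\Bigr)\frac{h_0''}{h_0}-\Bigl(\frac{2X_0^2}{h_0}-1\Bigr)\frac{h_0'(h_0')^T}{h_0^2}
$$

gives $\sup_N|\ell_0''|\le c(1+Z_0^2Q)(R+R^2)$. This bound is integrable because $Z_0$ is independent of $(Q,R)$. Taking expectations at $\boldsymbol\theta_0$ gives $E\ell_0''(\boldsymbol\theta_0)=-\mathbf J/2$.

(c) On $K$, both $|h_t-\hat h_t|$ and $|h_t'-\hat h_t'|$ are at most $\Delta_t=c\sum_{j\ge t}j^2\rho^jX_{t-j}^2$. Since $2\ell_t'=(X_t^2h_t^{-2}-h_t^{-1})h_t'$ and $h_t,\hat h_t\ge m$,

$$
\sup_K|\hat\ell_t'-\ell_t'|\le c\,(1+X_t^2)\Bigl(1+\sup_K|h_t'|\Bigr)\Delta_t .
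$$

The first two random factors are stationary with finite moments of order $s$, and $E\Delta_t^s$ decays geometrically. By Hölder's inequality, the moments of order $s/3$ of the right-hand side are summable in $t$. Hence $\sum_t\sup_K|\hat\ell_t'-\ell_t'|<\infty$ a.s. □
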